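\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\bim}{\mathbin{\rhd\!\!\rhd}}
\newcommand{\bif}{\mathbin{\boxplus\!\boxplus}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The two convolutions of probability measures on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

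\begin{abstract}
In this article, we classify the associative operations on compactly supported probability measures on the plane which have the point mass at the origin as unit, commute with the dilations of each coordinate, and are given by polynomials in the moments. There are exactly two: the classical and the bi-free convolution. In dimension three and higher only the classical convolution remains. Thus the failure of positivity found by Gu, Hasebe, and Skoufranis for the bi-monotonic convolution is shared by every two-faced convolution except these two. We also show that the bi-monotonic and bi-Boolean convolutions of probability measures need not be finite signed measures, which answers questions of Gu--Hasebe--Skoufranis and Gu--Skoufranis.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Each of the five natural independences \cite{Mu} (tensor, free, Boolean, monotonic, and anti-monotonic) has an additive convolution of probability measures on $\bR$. For pairs of random variables one expects convolutions on $\bR^2$. Tensor independence gives the classical convolution $*$, and Voiculescu's bi-free independence \cite{V1,V2} gives the bi-free convolution $\bif$. Attempts to continue this list have met with difficulties.

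To describe them, denote the marginals of a planar measure $\mu$ by $\mu_1$ and $\mu_2$, and write
\[
G_\mu(z,w)=\int\frac{d\mu(x,y)}{(z-x)(w-y)},\qquad G_{\mu_j}(z)=\int\frac{d\mu_j(x)}{z-x},\qquad F_{\mu_j}=\frac1{G_{\mu_j}}.
\]
Gu, Hasebe, and Skoufranis \cite{GHS} introduced bi-monotonic independence (of type I) and showed that its convolution is given by
\begin{equation}\label{eq:bimon}
G_{\mu\bim\nu}(z,w)=G_\mu\big(F_{\nu_1}(z),F_{\nu_2}(w)\big)\,G_\nu(z,w)\,F_{\nu_1}(z)F_{\nu_2}(w).
\end{equation}
They proved that $\mu\bim\nu$ need not be a probability measure. The bi-Boolean convolution of Gu and Skoufranis \cite{GS2}, under which $z-F_{\mu_1}$, $w-F_{\mu_2}$, and $G_\mu/(G_{\mu_1}G_{\mu_2})-1$ are additive, has the same defect. Bi-monotonic independence of type II \cite{Ge,GHS} preserves states, but the two sums need not commute, so it gives no convolution of planar measures either.

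Many more two-faced independences are now known. They were axiomatized as \emph{universal products} by Manzel and Sch\"urmann \cite{MS}, and Gerhold, Hasebe, and Ulrich \cite{GHU} constructed uncountably many. The most general earlier result on their convolutions that we know of is due to Gerhold and Var\v{s}o \cite{GV}: among the universal products which are \emph{symmetric} and \emph{preserve states}, only the tensor and bi-free products define a convolution of probability measures on $\bR^2$. The three examples above lie outside this class.

We determine all possible convolutions without either assumption, and without assuming that the convolution comes from an independence. Let $\D_d$ be the set of real linear functionals $\mu$ on $\bR[x_1,\dots,x_d]$ with $\mu(1)=1$. The values of $\mu$ on monomials are its \emph{moments}, and $\mu$ is \emph{positive} if $\mu(h^2)\ge0$ for all $h$. Compactly supported probability measures are regarded as elements of $\D_d$.

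\begin{defn}\label{def:conv}
A \emph{moment operation} on $\bR^d$ is a map $\star:\D_d\times\D_d\to\D_d$ such that
\begin{enumerate}[$\quad(1)$]
\item every moment of $\mu\star\nu$ is a polynomial in the moments of $\mu$ and $\nu$;
\item $\star$ commutes with the dilations $(x_1,\dots,x_d)\mapsto(c_1x_1,\dots,c_dx_d)$, where $c_j>0$;
\item $\mu\star\delta_0=\mu=\delta_0\star\mu$ for all $\mu$.
\end{enumerate}
An associative moment operation is a \emph{moment convolution}. A moment operation is \emph{positive} if $\mu\star\nu$ is positive whenever $\mu$ and $\nu$ are finitely supported probability measures.
\end{defn}

Conditions of this kind were used on the line by Hasebe \cite{H} in the study of cumulants. An operation with these properties which is defined only for compactly supported probability measures extends uniquely to $\D_d$, by Lemma \ref{lem:tools} below. The classical, bi-free, bi-Boolean, and bi-monotonic convolutions are all moment convolutions. Our main result is the following.

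\begin{thm}\label{thm:main}
The only positive moment convolutions on $\bR^2$ are the classical convolution and the bi-free convolution. For $d\ge3$, the only positive moment convolution on $\bR^d$ is the classical convolution.
\end{thm}

In particular, no two-faced universal product, whether or not it is symmetric or preserves states, yields a third convolution of planar probability measures (Corollary \ref{cor:universal}). The line behaves very differently. It carries continuous families of positive moment convolutions, such as the $t$-deformations of Bo\.zejko and Wysocza\'nski \cite{BW} and the high-temperature convolutions, whose positivity was recently proved by Mergny \cite{Me}. By Theorem \ref{thm:main}, only the classical and free convolutions extend to the plane, and each extends in exactly one way.

Having lost positivity, the authors of \cite{GHS} left open whether $\bim$ preserves finite signed measures. The same question is asked in \cite{GS2} for the bi-Boolean convolution and, more generally, for the conditionally bi-free convolution of \cite{GS1}. A single example answers all three in the negative.

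\begin{thm}\label{thm:signed}
Let $\alpha$ be a compactly supported probability measure on $\bR$ with a non-zero absolutely continuous part, let $\widehat\alpha$ be its image under $x\mapsto(x,x)$, and let $u\in\bR\setminus\{0\}$. The bi-monotonic and bi-Boolean convolutions of $\delta_{(u,0)}$ with $\widehat\alpha$ coincide, and no finite signed measure on $\bR^2$ has their Cauchy transform on $(\bC\setminus\bR)^2$. In particular, no compactly supported finite signed measure has their moments.
\end{thm}

The remaining four sections proceed as follows. In Section \ref{sec:moment}, a moment convolution is described by its invariant vector fields and the first consequences of positivity are drawn. In Section \ref{sec:gauss}, we show that the three vector fields of order two are either classical or bi-free. Section \ref{sec:class} recovers the whole convolution from these three fields and proves Theorem \ref{thm:main}. Theorem \ref{thm:signed} is proved in Section \ref{sec:signed}, which can be read independently.

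\section{Moment convolutions}\label{sec:moment}

\subsection{Conventions}

On the plane the coordinates are $x,y$ and the moments are $M_{m,n}(\mu)=\mu(x^my^n)$. On the line they are $M_m$. If $M_{m,n}$ is given the bidegree $(m,n)$, then Condition $(2)$ of Definition \ref{def:conv} says that $M_{m,n}(\mu\star\nu)$ is homogeneous of bidegree $(m,n)$. The same holds in every dimension. Hence the marginal of $\mu\star\nu$ on any set of coordinates depends only on the corresponding marginals of $\mu$ and $\nu$. The resulting \emph{marginal operations} inherit positivity and associativity. By Condition $(3)$,
\begin{equation}\label{eq:triangular}
M_{m,n}(\mu\star\nu)=M_{m,n}(\mu)+M_{m,n}(\nu)+\cdots\qquad(m+n\geq1),
\end{equation}
where each omitted term is a product of moments of lower order, at least one from each of $\mu$ and $\nu$.

Exchanging $x$ and $y$, or passing to the opposite operation $(\mu,\nu)\mapsto\nu\star\mu$, preserves all the properties in Definition \ref{def:conv}. The words ``by symmetry'' refer to these two changes.

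Call a measure \emph{generic} if it is uniform on a finite set on which every coordinate is injective. For a generic planar measure $\mu=\frac1N\sum_{i=1}^N\delta_{(x_i,y_i)}$, let $\I$ be the ideal of polynomials vanishing at its atoms, let
\[
Q(x)=\prod_{i}(x-x_i)\qand\widetilde Q(y)=\prod_i(y-y_i),
\]
and let $e_i(x)$ and $\widetilde e_i(y)$ be the Lagrange interpolation polynomials, so that $e_i(x_j)=\widetilde e_i(y_j)=\delta_{ij}$. The following elementary facts will be used repeatedly.

\begin{lem}\label{lem:tools}\leavevmode
\begin{enumerate}[$\quad(1)$]
\item A polynomial in the moments which vanishes on all generic measures vanishes on $\D_d$.
\item Let $\Lambda$ be a linear functional with $\Lambda(h^2)\ge0$ for all $h$ in a subspace $\mathcal J$ of polynomials. If $h_0\in\mathcal J$ and $\Lambda(h_0^2)=0$, then $\Lambda(h_0h)=0$ for all $h\in\mathcal J$.
\item Let $P_1,\dots,P_d$ be one-variable polynomials whose roots are real and simple. A linear functional which annihilates the ideal $(P_1(x_1),\dots,P_d(x_d))$ is a signed measure on the grid of common zeros. In particular, a positive element of $\D_d$ whose one-dimensional marginals are finitely supported is a probability measure on the product of their supports.
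\item Let $R$ be a real rational function whose denominator is a product of real linear forms. If $|R|$ is bounded by a polynomial on a dense set, then $R$ is a polynomial. If the bound is constant, then $R$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the polynomial vanishes on all finitely supported probability measures by continuity. Their truncated moment vectors form a convex set, which has non-empty interior because the monomials are linearly independent functions. Statement (2) is the Cauchy--Schwarz inequality. Statement (3) follows from Lagrange interpolation and (2). In (4), the bound forces the numerator to vanish on the zero hyperplane of a factor of the denominator. That factor can be cancelled, and we repeat.
\end{proof}

\subsection{Vector fields}

For a moment operation on $\bR^2$ and $m+n\ge1$, define the linear functional
\[
V_{m,n}(\mu)=\frac{\partial(\mu\star\nu)}{\partial M_{m,n}(\nu)}\bigg|_{\nu=\delta_0}.
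\]
Its value on $x^ky^l$ is a polynomial of bidegree $(k-m,l-n)$ in the moments of $\mu$, and is zero if $k<m$ or $l<n$. For $u,v\in\bR$ put
\[
V^{u,v}(\mu)=\frac{d}{d\ep}\bigg|_{\ep=0}\mu\star\big((1-\ep)\delta_0+\ep\delta_{(u,v)}\big)=\sum_{m+n\ge1}u^mv^nV_{m,n}(\mu).
\]
The sum is finite on each polynomial. If $\star$ is positive and $\mu$ is generic, then
\begin{equation}\label{eq:condpos}
V^{u,v}(\mu)(h^2)\ge0\qquad\text{for all }h\in\I,
\end{equation}
because we are differentiating a function which vanishes at $0$ and is non-negative on $[0,1]$.

Suppose that $\star$ is associative. By \eqref{eq:triangular}, the moment sequences truncated at any fixed order form a connected Lie group (compare the cumulant Lie algebras of \cite{MS}). The $V_{m,n}$ up to that order are a basis of its left-invariant vector fields. The flow of $V_{m,n}$ is right multiplication by a one-parameter subgroup, namely the integral curve through $\delta_0$, and these subgroups generate the group. Consequently \emph{a moment convolution is determined by its vector fields}.

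We denote the vector fields of $*$ by $C_{m,n}$ and those of $\bif$ by $B_{m,n}$. Clearly $C_{m,n}(\mu)(h)=\mu(\partial_x^m\partial_y^nh)/(m!\,n!)$. To compute $B_{m,n}$, identify a linear functional $\Lambda$ with its formal Cauchy transform $\sum\Lambda(x^ky^l)z^{-k-1}w^{-l-1}$, and abbreviate $G=G_\mu$ and $G_j=G_{\mu_j}$.

We use the following results of Voiculescu \cite{V1,V2}. The operation $\bif$ preserves compactly supported probability measures. It is given by addition of the bi-free cumulants $\kappa_{m,n}$, which are homogeneous polynomials of bidegree $(m,n)$ in the moments, with linear part $M_{m,n}$. If $K_j$ is the compositional inverse of $G_j$, then
\[
K_1(\zeta)=\frac1\zeta+\sum_{m\ge1}\kappa_{m,0}\zeta^{m-1},\qquad K_2(\eta)=\frac1\eta+\sum_{n\ge1}\kappa_{0,n}\eta^{n-1},
\]
and
\begin{equation}\label{eq:voic}
G(K_1(\zeta),K_2(\eta))=\frac{\zeta\eta}{1-\sum_{m,n\ge1}\kappa_{m,n}\zeta^m\eta^n}.
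\end{equation}
Thus $\bif$ is a commutative positive moment convolution and $B_{m,n}=\partial/\partial\kappa_{m,n}$. Differentiating \eqref{eq:voic} gives, for $m,n\ge1$,
\begin{equation}\label{eq:Bfields}
B_{m,0}=-G_1^{m-1}\partial_zG,\qquad B_{0,n}=-G_2^{n-1}\partial_wG,\qquad B_{m,n}=G_1^{m-1}G_2^{n-1}G^2,
\end{equation}
where $G_1=G_1(z)$ and $G_2=G_2(w)$. The next formula is a two-variable form of the relation between infinitesimal free convolution and finite rank perturbations \cite{Sh}.

\begin{lem}\label{lem:trace}
Let $\mu=\frac1N\sum_i\delta_{(x_i,y_i)}$, $X=\diag(x_i)$, and $Y=\diag(y_i)$, and let $P$ be the $N\times N$ matrix with all entries $1/N$. Then, for all polynomials $f$ and $g$,
\[
\big(B^{u,v}(\mu)+N\mu\big)\big(f(x)g(y)\big)=\Tr\big(f(X+uP)\,g(Y+vP)\big).
\]
\end{lem}

\begin{proof}
With $r=(z-X)^{-1}$ we have $(z-X-uP)^{-1}=r+u\,rPr/(1-uG_1)$, and similarly for $Y$. Hence the Cauchy transform of the right-hand side is
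\[
NG-\frac{u\,\partial_zG}{1-uG_1}-\frac{v\,\partial_wG}{1-vG_2}+\frac{uv\,G^2}{(1-uG_1)(1-vG_2)}.
\]
By \eqref{eq:Bfields}, this is also the Cauchy transform of the left-hand side.
\end{proof}

\subsection{First consequences of positivity}

Associativity is not used in this subsection.

\begin{lem}\label{lem:cov}
Mean vectors and covariance matrices are additive under every positive moment operation on $\bR^d$.
\end{lem}

\begin{proof}
By \eqref{eq:triangular} in dimension $d$, the means are additive and $\Cov(\mu\star\nu)-\Cov(\mu)-\Cov(\nu)$ is a bilinear function of the two mean vectors. Taking point masses shows that all values of this function are positive semidefinite. Since it is odd in each argument, it is zero.
\end{proof}

We identify $\alpha\in\D_1$ with $\alpha\otimes\delta_0\in\D_2$. By homogeneity, $\star$ restricts on such functionals to its first marginal operation. Define also $\widehat\alpha\in\D_2$ by $\widehat\alpha(h)=\alpha(h(x,x))$.

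Again by homogeneity, each term of $M_{k,1}(\mu\star\nu)$ has exactly one factor of the form $M_{j,1}(\mu)$ or $M_{j,1}(\nu)$, and its other factors are moments of $\mu_1$ and $\nu_1$. Therefore
\begin{equation}\label{eq:linear}
(\mu\star\nu)\big(f(x)y\big)=\mu\big((\Phi^{\mu_1,\nu_1}f)(x)\,y\big)+\nu\big((\Psi^{\mu_1,\nu_1}f)(x)\,y\big),
\end{equation}
where $\Phi^{\alpha,\beta}$ and $\Psi^{\alpha,\beta}$ are linear operators on $\bR[x]$. They send $x^k$ to homogeneous polynomials of degree $k$ in $x$ and the moments of $\alpha$ and $\beta$. Part (2) of the next lemma shows that they play the role of Biane's Markov kernels for free convolution \cite{Bi}.

\begin{lem}\label{lem:kernel}
Let $\star$ be a positive moment operation on $\bR^2$, and let $\alpha,\beta\in\D_1$ and $\mu\in\D_2$.
\begin{enumerate}[$\quad(1)$]
\item The two marginal operations coincide, and $\widehat\alpha\star\widehat\beta=\widehat{\alpha\star\beta}$.
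\item For all polynomials $f$ and $g$,
\begin{align*}
(\mu\star\beta)\big(f(x)g(y)\big)&=\mu\big((\Phi^{\mu_1,\beta}f)(x)g(y)\big),\\
(\alpha\star\mu)\big(f(x)g(y)\big)&=\mu\big((\Psi^{\alpha,\mu_1}f)(x)g(y)\big).
\end{align*}
\item If $p$ lies on a coordinate axis, then $\mu\star\delta_p=\delta_p\star\mu$ is the translate of $\mu$ by $p$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:tools}(1), we may assume that $\alpha$, $\beta$, and $\mu$ are generic.

(1) By Lemma \ref{lem:cov}, $\widehat\alpha\star\widehat\beta$ vanishes on $(x-y)^2$. Being positive, it vanishes on the ideal $(x-y)$. Both assertions follow.

(2) The functional $\rho=\mu\star\beta$ is positive, with marginals $\mu_1\star\beta$ and $\mu_2$. Hence it annihilates the ideal $(\widetilde Q)$, and
\[
\rho\big(f(x)g(y)\big)=\sum_ic_i\,g(y_i),\qquad c_i=\rho\big(f(x)\widetilde e_i(y)\big).
\]
Fix $f$, $\beta$, and the $x_i$, and let the $y_i$ vary. Then $c_i$ is a rational function whose denominator is a product of differences $y_i-y_j$. Moreover $c_i^2\le(\mu_1\star\beta)(f^2)/N$ by Cauchy--Schwarz. By Lemma \ref{lem:tools}(4), $c_i$ is constant. Taking $g(y)=y$ and comparing the coefficient of $y_i$ with \eqref{eq:linear} gives $c_i=(\Phi^{\mu_1,\beta}f)(x_i)/N$. This proves the first formula, and the second follows by symmetry.

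(3) By Lemma \ref{lem:cov}, $\widehat{\mu_1}\star\delta_{(u,0)}$ vanishes on $(x-y-u)^2$, and hence on the ideal $(x-y-u)$. Its second marginal is $\mu_1$, so (2) yields $\mu_1((\Phi^{\mu_1,\delta_u}f)g)=\mu_1(f(\cdot+u)g)$ for all $g$. Thus $(\Phi^{\mu_1,\delta_u}f)(x_i)=f(x_i+u)$, and (2) shows that $\mu\star\delta_{(u,0)}$ is the translate. The other cases follow by symmetry.
\end{proof}

This already rules out any repair of the bi-monotonic convolution.

\begin{cor}
No positive moment operation on $\bR^2$, associative or not, has the monotonic, anti-monotonic, or Boolean convolution as a marginal operation.
\end{cor}

\begin{proof}
For each of these, convolving $\alpha$ with $\delta_u$ on a suitable side replaces $F_\alpha(z)$ by $F_\alpha(z)-u$. For $F_\alpha(z)=z-1/z$ and $u\ne0$ this differs from $F_\alpha(z-u)$, contrary to Lemma \ref{lem:kernel}(3).
\end{proof}

\section{The vector fields of order two}\label{sec:gauss}

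In this section the fields $V_{2,0}$, $V_{1,1}$, and $V_{0,2}$ are determined. Positivity leaves one free parameter, and associativity restricts it to two values.

\begin{prop}\label{prop:mixture}
For every positive moment operation on $\bR^2$ there is $q\in[0,1]$ such that
\[
V_{m,n}=qC_{m,n}+(1-q)B_{m,n}\qquad\text{whenever }m+n=2.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:tools}(1) it suffices to treat generic $\mu$. Write $S=V_{2,0}(\mu)$, $T=V_{1,1}(\mu)$, and $U=V_{0,2}(\mu)$.

\emph{Step 1: general relations.} By Lemma \ref{lem:kernel}(3), $V_{1,0}(\mu)=\mu\circ\partial_x$ and $V_{0,1}(\mu)=\mu\circ\partial_y$. These vanish on $h^2$ for $h\in\I$. Replacing $(u,v)$ by $(\ep u,\ep v)$ in \eqref{eq:condpos} and letting $\ep\to0$, we obtain
\begin{equation}\label{eq:quad}
u^2S(h^2)+uv\,T(h^2)+v^2U(h^2)\ge0\qquad(h\in\I,\ u,v\in\bR).
\end{equation}
Let $L$ be the derivative of $\Phi^{\mu_1,\beta}$ with respect to $M_2(\beta)$ at $\beta=\delta_0$. It depends only on $\mu_1$, and Lemma \ref{lem:kernel}(2) gives
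\begin{equation}\label{eq:SL}
S\big(f(x)g(y)\big)=\frac1N\sum_i(Lf)(x_i)\,g(y_i).
\end{equation}
Thus $S$ annihilates the ideal $(\widetilde Q)$ and, by symmetry, $U$ annihilates the ideal $(Q)$. Since $Qh\in\I$ for every polynomial $h$, \eqref{eq:quad} implies
\begin{equation}\label{eq:Q2}
T(Q^2h^2)=0\qquad(h\in\bR[x,y]).
\end{equation}
Finally, differentiating Lemma \ref{lem:kernel}(1) with respect to $M_2(\beta)$ gives
\begin{equation}\label{eq:diag}
(S+T+U)(H)=S\big(H(x,x)\big)\qquad\text{if }y_i=x_i\text{ for all }i.
\end{equation}

\emph{Step 2: the fields $S$ and $U$.} By homogeneity and \eqref{eq:triangular}, there are constants $q$ and $q'$, independent of $\mu$, such that
\[
L1=Lx=0,\qquad Lx^2=1,\qquad Lx^3=(2+q)x+q'M_1(\mu_1).
\]
To find $L$ we may assume that $y_i=x_i$ for all $i$. Define $\tau_i\in\D_1$ by
\[
\tau_i(f)=L\big((x-x_i)^2f\big)(x_i).
\]
By \eqref{eq:SL}, $\tau_i(f^2)=NS(h_f^2)$, where $h_f=(x-y)f(x)\widetilde e_i(y)\in\I$. Hence $\tau_i$ is positive. For $f=Q$, Step 1 gives $T(h_Q^2)=U(h_Q^2)=0$, and then $S(h_Q^2)=0$ by \eqref{eq:diag}. So $\tau_i(Q^2)=0$, and $\tau_i=\sum_jw_{ij}\delta_{x_j}$ is a probability measure.

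The weights $w_{ij}=\tau_i(e_j)\in[0,1]$ are rational in $x_1,\dots,x_N$, with products of differences as denominators. By Lemma \ref{lem:tools}(4) they are constant for fixed $N$. On the other hand,
\[
\sum_jw_{ij}x_j=\tau_i(x)=qx_i+\frac{q'}N\sum_jx_j,
\]
so $w_{ij}=q\delta_{ij}+q'/N$. As these are probabilities for every $N$, we have $q'=1-q$ and $q\in[0,1]$. Since $L$ annihilates affine functions, it follows that
\begin{equation}\label{eq:L}
(Lf)(x_i)=\frac q2f''(x_i)+(1-q)\int\frac{f(t)-f(x_i)-(t-x_i)f'(x_i)}{(t-x_i)^2}\,d\mu_1(t),
\end{equation}
where the integrand is a polynomial in $t$.

Return to an arbitrary generic $\mu$. For $f(x)=(z-x)^{-1}$, the integral in \eqref{eq:L} is $G_1(z)(z-x_i)^{-2}$. Hence $S=qC_{2,0}(\mu)+(1-q)B_{2,0}(\mu)$ by \eqref{eq:Bfields} and \eqref{eq:SL}. By symmetry $U$ has the same form. Its parameter is also $q$, because the two marginal operations coincide and
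\begin{equation}\label{eq:fourth}
S(x^4)=(4+2q)M_{2,0}(\mu)\qquad\text{if }M_{1,0}(\mu)=0.
\end{equation}

\emph{Step 3: the field $T$.} The operation $q(\mu*\nu)+(1-q)(\mu\bif\nu)$ is a positive moment operation with the same $S$ and $U$. Let $T'=qC_{1,1}(\mu)+(1-q)B_{1,1}(\mu)$ be its third field, and put $\Delta=T-T'$. Everything proved for $T$ also holds for $T'$. We must show that $\Delta=0$.

By \eqref{eq:diag}, $\Delta=0$ when $y_i=x_i$ for all $i$. By homogeneity, $\Delta(f(x))$ vanishes and $\Delta(f(x)y)$ depends only on $\mu_1$. Hence for every generic $\mu$,
\begin{equation}\label{eq:low}
\Delta\big(f(x)\big)=\Delta\big(f(x)y\big)=0.
\end{equation}
If $H$ vanishes to order at least three at every atom, then \eqref{eq:L} gives
\begin{equation}\label{eq:jumps}
S(H)=\frac{1-q}{N^2}\sum_{i\ne j}\frac{H(x_i,y_j)}{(x_i-x_j)^2}\qand
U(H)=\frac{1-q}{N^2}\sum_{i\ne j}\frac{H(x_i,y_j)}{(y_i-y_j)^2}.
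\end{equation}
Let $h_1,h_2\in\I$ and $c\in\bR$. Then $S(Q^2h_1^2)=0$ by \eqref{eq:jumps}. Apply \eqref{eq:quad} with $v=1$ and $h=Qh_1+cuh_2$. Using \eqref{eq:Q2} and the fact that $U$ annihilates $(Q)$, we get
\[
u^2\big(2c\,T(Qh_1h_2)+c^2U(h_2^2)\big)+O(u^3)\ge0.
\]
Since $c$ is arbitrary, $T(Qh_1h_2)=0$. Therefore $\Delta$ annihilates $Q\I^2$.

The polynomial $k=y-\sum_iy_ie_i(x)$ lies in $\I$. Dividing by $k^2$ in the variable $y$ shows that $\bR[x,y]=\bR[x]+\bR[x]y+\I^2$. Together with \eqref{eq:low}, this proves that $\Delta$ annihilates $(Q)$. By symmetry it annihilates $(\widetilde Q)$, so
\[
\Delta=\sum_{i,j}d_{ij}\,\delta_{(x_i,y_j)}.
\]
For $i\ne j$ let $e=e_i(x)\widetilde e_j(y)\in\I$, so that $d_{ij}=\Delta(e^4)$. By \eqref{eq:quad}, both $|T(e^4)|$ and $|T'(e^4)|$ are at most $2\sqrt{S(e^4)U(e^4)}$. Thus \eqref{eq:jumps} gives
\[
|(x_i-x_j)(y_i-y_j)\,d_{ij}|\le 4/N^2.
\]
By Lemma \ref{lem:tools}(4), $(x_i-x_j)(y_i-y_j)d_{ij}$ does not depend on the positions of the atoms. It vanishes when they lie on the diagonal, so $d_{ij}=0$ for $i\neq j$. Finally $d_{ii}=\Delta(e_i(x))=0$.
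\end{proof}

\begin{prop}\label{prop:q}
For a positive moment convolution on $\bR^2$, either $q=0$ or $q=1$.
\end{prop}

\begin{proof}
Put $p=1-q$ and denote partial derivatives of $G$ by the subscripts $z$ and $w$. As Cauchy transforms, the fields $V_{2,0}$ and $V_{1,1}$ are
\[
S=\tfrac q2G_{zz}-pG_1G_z\qand T=qG_{zw}+pG^2.
\]
The field $T$ does not move the marginal $G_1$. So the derivative of $S$ along $T$ minus the derivative of $T$ along $S$ is
\[
\big(\tfrac q2T_{zz}-pG_1T_z\big)-\big(qS_{zw}+2pGS\big)=pq\big(G_z^2+G_1'G_{zw}\big).
\]
At $\mu=\delta_0\otimes\beta$ this equals $pq\,z^{-4}(G_\beta(w)^2+G_\beta'(w))$, which is zero for $\beta=\delta_0$. A bracket of left-invariant fields is left-invariant, so this bracket vanishes everywhere. For $\beta=\frac12(\delta_{-1}+\delta_1)$ its value is $-pq\,z^{-4}(w^2-1)^{-2}$. Hence $pq=0$.
\end{proof}

\section{Non-existence of a third convolution of probability measures}\label{sec:class}

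\subsection{The marginal convolution}

Let $\star$ be a positive moment convolution on $\bR^2$. Let $\diamond$ denote $*$ if $q=1$ and $\bif$ if $q=0$. Our goal is to prove that $\star=\diamond$, and we begin with part of the moments.

\begin{prop}\label{prop:marginal}
For all $\mu,\nu\in\D_2$, the functionals $\mu\star\nu$ and $\mu\diamond\nu$ agree on $x^my^n$ whenever $\min(m,n)\le1$.
\end{prop}

\begin{proof}
A group and its opposite have the same one-parameter subgroups. Along the subgroup generated by $V_{2,0}$ we have $M_{1,0}=0$, $M_{2,0}=t$, and $M_{4,0}=(2+q)t^2$, by \eqref{eq:fourth}. Hence the opposite of $\star$ has the same parameter $q$. So $\star$, its opposite, and $\diamond$ all have the same field $V_{1,1}$. Following its flow for unit time gives
\begin{equation}\label{eq:central}
\mu\star\gamma=\mu\diamond\gamma=\gamma\star\mu\qquad(\mu\in\D_2),
\end{equation}
where $\gamma\in\D_2$ is the functional whose only non-zero $\diamond$-cumulant is $\kappa_{1,1}=1$. The marginals of $\gamma$ are $\delta_0$, and $\gamma(x^ky^k)$ equals $k!$ if $q=1$ and $1$ if $q=0$.

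Given $\alpha,\beta\in\D_1$, define $\alpha',\beta'\in\D_1$ by
\[
\alpha\diamond\beta'=\alpha\star\beta=\alpha'\diamond\beta.
\]
The functional $\rho=\gamma\diamond\alpha$ has first marginal $\alpha$. By \eqref{eq:central} and associativity,
\[
\rho\star\beta=\gamma\star(\alpha\star\beta)=\gamma\diamond\alpha\diamond\beta'=\rho\diamond\beta'.
\]
Apply Lemma \ref{lem:kernel}(2) to both operations. For any $f$, the polynomial $r=\Phi_\star^{\alpha,\beta}f-\Phi_\diamond^{\alpha,\beta'}f$ then satisfies $\rho(r(x)y^l)=0$ for all $l$.

The only non-zero $\diamond$-cumulants of $\rho$ are among $\kappa_{1,1}$ and the $\kappa_{m,0}$. By homogeneity, $\rho(x^ky^l)=0$ for $k<l$, and $\rho(x^ly^l)=\gamma(x^ly^l)\ne0$. If $r$ were non-zero, then $l=\deg r$ would give a contradiction. Together with the symmetric argument, this shows that
\begin{equation}\label{eq:kernels}
\Phi_\star^{\alpha,\beta}=\Phi_\diamond^{\alpha,\beta'}\qand\Psi_\star^{\alpha,\beta}=\Psi_\diamond^{\alpha',\beta}.
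\end{equation}
By Lemma \ref{lem:kernel}(1) and \eqref{eq:linear},
\begin{equation}\label{eq:rec}
M_{k+1}(\alpha\star\beta)=(\widehat\alpha\star\widehat\beta)(x^ky)=\alpha\big(x\,\Phi_\star^{\alpha,\beta}x^k\big)+\beta\big(x\,\Psi_\star^{\alpha,\beta}x^k\big),
\end{equation}
and the same formula holds for $\diamond$.

Suppose that $\alpha\star\beta$ and $\alpha\diamond\beta$ have the same moments up to order $k$, as is true for $k=0$. Then so do $\alpha'$ and $\alpha$, and so do $\beta'$ and $\beta$. The polynomials $\Phi x^k$ and $\Psi x^k$ involve only moments of order at most $k$. Hence \eqref{eq:kernels} and \eqref{eq:rec} give agreement at order $k+1$. By induction, $\alpha\star\beta=\alpha\diamond\beta$.

Now \eqref{eq:kernels} reads $\Phi_\star=\Phi_\diamond$ and $\Psi_\star=\Psi_\diamond$. With \eqref{eq:linear} this proves the claim for $n\le1$. The case $m\le1$ follows by symmetry.
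\end{proof}

\subsection{The classical case}

\begin{prop}\label{prop:classical}
A positive moment operation on $\bR^d$ whose one-dimensional marginal operations are all classical is the classical convolution.
\end{prop}

\begin{proof}
Let $\mu$ and $\nu$ be uniform on $a_1,\dots,a_N$ and $b_1,\dots,b_{N'}$, chosen so that each coordinate takes $NN'$ distinct values on the sums $a_i+b_j$. By Lemma \ref{lem:tools}(3), $\mu\star\nu$ is a probability measure on a grid whose points are labelled by $d$-tuples of pairs $(i,j)$. By Lagrange interpolation, the mass at a given label is a rational function of the atoms with a product of linear forms as denominator. It lies in $[0,1]$, so it is constant.

To evaluate these constants, place all the atoms on the line where the $d$ coordinates are equal. By Lemma \ref{lem:cov}, $\mu\star\nu$ is then carried by this line. So a label has mass zero unless its $d$ pairs coincide, in which case the marginals show that its mass is $1/(NN')$. Hence $\mu\star\nu=\mu*\nu$ for all choices of the atoms as above. Continuity and Lemma \ref{lem:tools}(1) complete the proof.
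\end{proof}

\subsection{The bi-free case}

Free convolution does not preserve finite support, so here we work with the vector fields.

\begin{prop}\label{prop:bifree}
A positive moment convolution on $\bR^2$ with $q=0$ is the bi-free convolution.
\end{prop}

\begin{proof}
Let $\mu$ be generic and $u,v\ne0$, and put
\[
W=V^{u,v}(\mu)+N\mu\qand W_0=B^{u,v}(\mu)+N\mu.
\]
It suffices to show that $W=W_0$. Indeed, all the vector fields of $\star$ and $\bif$ then agree by Lemma \ref{lem:tools}(1).

In the notation of Lemma \ref{lem:trace}, the characteristic polynomial of $X+uP$ is
\[
Q_u(x)=Q(x)\Big(1-\frac uN\sum_i\frac1{x-x_i}\Big).
\]
Its $N$ roots $\lambda$ are real, simple, and different from the $x_i$. The corresponding eigenvectors are $((\lambda-x_i)^{-1})_i$. Define $\widetilde Q_v$ and its roots $\lambda'$ similarly from $Y+vP$. By Lemma \ref{lem:trace}, $W_0$ is a measure on the points $(\lambda,\lambda')$, with masses
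\begin{equation}\label{eq:overlap}
\frac{\langle s,t\rangle^2}{|s|^2|t|^2},\qquad s_i=\frac1{\lambda-x_i},\quad t_i=\frac1{\lambda'-y_i}.
\end{equation}
In particular, each line $x=\lambda$ has $W_0$-mass $1$. By Proposition \ref{prop:marginal}, $W$ and $W_0$ agree on polynomials of degree at most one in either variable. By \eqref{eq:condpos}, $W(h^2)\ge0$ for $h\in\I$.

\emph{Step 1: the support of $W$.} We have $QQ_u\in\I$ and $W(Q^2Q_u^2)=W_0(Q^2Q_u^2)=0$. By Lemma \ref{lem:tools}(2), $W(QQ_uh)=0$ for $h\in\I$. The same holds for $h\in\bR[x]$, since $W=W_0$ on $\bR[x]$. As $\bR[x,y]=\bR[x]+\I$, the functional $W$ annihilates $(QQ_u)$. By symmetry it annihilates $(\widetilde Q\widetilde Q_v)$. So $W$ is a signed measure on the $2N\times2N$ grid of zeros of these polynomials. Its mass at a grid point other than an atom of $\mu$ is non-negative, because the Lagrange polynomial of such a point lies in $\I$.

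Since $W_0$ has no mass on the line $x=x_i$, and $W=W_0$ on $\bR[x]+\bR[x]y$, we have
\begin{equation}\label{eq:line}
\int_{\{x=x_i\}}dW=0\qand\int_{\{x=x_i\}}(y-y_i)\,dW=0.
\end{equation}
Suppose that $v>0$ and that $y_i$ is the smallest of $y_1,\dots,y_N$. Then $Y+vP\geq y_i$, so all the other ordinates of the grid are larger than $y_i$. The second equation in \eqref{eq:line} shows that $W$ has no mass on this line away from $(x_i,y_i)$. The first then shows that it has none at $(x_i,y_i)$. Equivalently,
\[
W\Big(\frac{Q(x)Q_u(x)}{x-x_i}\,y^l\Big)=0\qquad\text{for all }l\ge0.
\]
For each $l$, the left-hand side is a polynomial in $x_1,\dots,x_N,y_1,\dots,y_N,u,v$. It vanishes on a non-empty open set, and hence identically.

Thus $W$ never has mass on a line $x=x_i$, nor, by symmetry, on a line $y=y_i$. It is therefore a positive measure on the points $(\lambda,\lambda')$, and each line $x=\lambda$ has $W$-mass $1$.

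\emph{Step 2: the masses come from a quadratic form.} By Lemma \ref{lem:kernel}(3) and associativity, translating $\mu$ translates $\mu\star\nu$, and hence translates $W$. So it is enough to find the mass at $(\lambda,\lambda')$ when $\lambda=\lambda'=0$.

Call $s\in\bR^N$ \emph{admissible} if its entries are distinct and non-zero and have non-zero sum. The data for which $0$ is a root of both $Q_u$ and $\widetilde Q_v$ are parametrized by pairs of admissible vectors through
\[
x_i=-\frac1{s_i},\quad u=\frac N{\sum_is_i},\qquad y_i=-\frac1{t_i},\quad v=\frac N{\sum_it_i}.
\]
Let $\omega(s,t)\in[0,1]$ be the mass of $W$ at the origin. Write $Q_u(x)=xR(x)$ and $\widetilde Q_v(y)=y\widetilde R(y)$. Step 1 and the formula for $Q_u$ give
\[
\omega(s,t)=\frac{W(R\widetilde R)}{R(0)\widetilde R(0)},\qquad R(0)=\frac{|s|^2}{(\prod_is_i)(\sum_is_i)},\qquad \widetilde R(0)=\frac{|t|^2}{(\prod_it_i)(\sum_it_i)}.
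\]
Here $W(R\widetilde R)$ is a polynomial in the $x_i$, the $y_i$, $u$, and $v$. Therefore $\Gamma(s,t)=|s|^2|t|^2\omega(s,t)$ is a rational function with a product of linear forms as denominator. Since $0\le\Gamma\le|s|^2|t|^2$, Lemma \ref{lem:tools}(4) shows that $\Gamma$ is a polynomial. The same bound, applied to $\Gamma(s,ct)$ as $c\to0$ and $c\to\infty$, shows that $\Gamma$ is homogeneous of degree two in $t$. Hence for each admissible $s$ there is a positive semidefinite matrix $D_s$ such that
\[
\omega(s,t)=\frac{\langle D_st,t\rangle}{|t|^2}\qquad\text{for all admissible }t.
\]

\emph{Step 3: the quadratic form is a projection.} We finish as in the elementary part of Gleason's theory of frame functions \cite{Gl}. Fix an admissible $s$, and choose any distinct $y_i$ and any $v\neq0$. The eigenvectors $t^{\lambda'}=((\lambda'-y_i)^{-1})_i$ of $Y+vP$ are admissible and form an orthogonal basis of $\bR^N$. By translation in $y$, the mass of $W$ at $(0,\lambda')$ is $\omega(s,t^{\lambda'})$. These masses add up to $1$, so $\Tr D_s=1$.

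Next take $t=s$, so that $y_i=x_i$ and $v=u$. By Lemma \ref{lem:kernel}(1), $W((x-y)^2)=0$. So the whole mass of the line $x=0$ lies at the origin, and $\omega(s,s)=1$.

A positive semidefinite matrix of trace one whose quadratic form equals one at a unit vector is the orthogonal projection onto that vector. Thus $\omega(s,t)$ is given by \eqref{eq:overlap}, and $W=W_0$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed operations are positive moment convolutions. For $d=2$, the converse follows from Propositions \ref{prop:q}, \ref{prop:marginal}, \ref{prop:classical}, and \ref{prop:bifree}.

Let $d\ge3$. Applying the planar result to each pair of coordinates shows that the one-dimensional marginal operations are either all classical or all free. In the first case Proposition \ref{prop:classical} applies. In the second, pass to three coordinates $x_1,x_2,x_3$. Let $\mu$ be uniform on $\pm(1,0,1)$ and $\nu$ uniform on $\pm(0,1,1)$, and put $\rho=\mu\star\nu$.

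By Lemma \ref{lem:cov}, $\rho((x_3-x_1-x_2)^2)=0$ and $\rho(x_1x_2)=0$. The first two marginals of $\rho$ are carried by $\{-1,1\}$. By positivity,
\[
\rho(x_3^4)=\rho\big((x_1+x_2)^4\big)=8+8\rho(x_1x_2)=8.
\]
But the third marginal is the free convolution of two symmetric Bernoulli laws. This is the arcsine law on $[-2,2]$, whose fourth moment is $6$, a contradiction.
\end{proof}

A two-faced universal product \cite{MS} assigns to linear functionals $\varphi_k$ on $\mathcal A_{k,\ell}\sqcup\mathcal A_{k,r}$, $k=1,2$, a common extension to the free product of these algebras. The assignment is required to be associative and compatible with face-preserving homomorphisms. By \cite[Theorem 4.2]{MS}, every mixed moment is then a universal polynomial in the moments of $\varphi_1$ and $\varphi_2$.

\begin{cor}\label{cor:universal}
Consider any two-faced universal product. Suppose that whenever $(a_1,b_1)$ and $(a_2,b_2)$ are independent commuting pairs with finitely supported probability distributions, the joint distribution of $(a_1+a_2,b_1+b_2)$ is that of a commuting pair with a probability distribution on $\bR^2$. Then the resulting convolution is either the classical or the bi-free convolution.
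\end{cor}

\begin{proof}
The moments of the sum are polynomials in the moments of the two pairs. By hypothesis they are real and do not depend on the order of the letters. By Lemma \ref{lem:tools}(1), this remains true for commuting pairs with arbitrary distributions in $\D_2$. We obtain a positive, associative, polynomial operation on $\D_2$. Compatibility with the homomorphisms rescaling each face gives Condition $(2)$ of Definition \ref{def:conv}. Compatibility with the zero homomorphism, together with the extension property, gives Condition $(3)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Associativity cannot be dropped from Theorem \ref{thm:main}, as the mixtures $q(\mu*\nu)+(1-q)(\mu\bif\nu)$ show. Nor can positivity be weakened to the requirement that compactly supported probability measures be sent to finite signed measures. Indeed, with $\rhd$ the monotonic convolution,
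\[
\mu\star\nu=(\mu_1\rhd\nu_1)\otimes(\mu_2\rhd\nu_2)+(\mu-\mu_1\otimes\mu_2)+(\nu-\nu_1\otimes\nu_2)
\]
is a moment convolution with this weaker property.
\end{rem}

\section{Non-existence of bi-monotonic convolution of finite signed measures}\label{sec:signed}

By the last remark, the question on signed measures needs an argument specific to $\bim$. It must also be understood in terms of Cauchy transforms or compact supports. Already on the line, every real sequence is the moment sequence of some signed measure if unbounded support is allowed \cite{Bo}.

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Put $g=G_\alpha$ and $g_u=g/(1-ug)$. Then $g_u$ is the Cauchy transform of the probability measure $\alpha_u=\delta_u\rhd\alpha$. We have $G_{\widehat\alpha}(z,w)=(g(w)-g(z))/(z-w)$. Both \eqref{eq:bimon} and the additivity relations for the bi-Boolean convolution give the Cauchy transform
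\[
G(z,w)=\frac{g_u(z)}{g(z)}\,G_{\widehat\alpha}(z,w).
\]
Since $g_u/g=1+ug_u$, it satisfies
\begin{equation}\label{eq:signed}
(z-w)G(z,w)=g(w)-g_u(z)+u\,g_u(z)g(w).
\end{equation}

Suppose that $G=G_\Lambda$ on $(\bC\setminus\bR)^2$ for a finite signed measure $\Lambda$. Letting $w$ or $z$ tend to infinity along the imaginary axis shows that the marginals of $\Lambda$ are $\alpha_u$ and $\alpha$. Using $x-y=(z-w)-(z-x)+(w-y)$, we can rewrite \eqref{eq:signed} as
\[
\int\frac{x-y}{(z-x)(w-y)}\,d\Lambda(x,y)=u\,g_u(z)g(w).
\]
By partial fractions, the finite complex measure
\[
\frac{(x-y)\,d\Lambda(x,y)-u\,d\alpha_u(x)\,d\alpha(y)}{(i-x)(i-y)}
\]
has zero Cauchy transform on $(\bC\setminus\bR)^2$. It is therefore zero, by the Stone--Weierstrass theorem. Consequently
\begin{equation}\label{eq:energy}
|\Lambda|(\bR^2)\ge|u|\iint_{x\ne y}\frac{d\alpha_u(x)\,d\alpha(y)}{|x-y|}.
\end{equation}

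Let $p$ be the density of the absolutely continuous part of $\alpha$. For almost every $x$ with $p(x)>0$, the boundary value $g(x+i0)$ is finite and has imaginary part $-\pi p(x)$. Hence the absolutely continuous part of $\alpha_u$ has density $p(x)/|1-ug(x+i0)|^2>0$ at almost all such $x$. At every Lebesgue point of $p$ with $p(x)>0$,
\[
\int\frac{p(y)\,dy}{|x-y|}=\int_0^\infty\frac1{r^2}\int_{x-r}^{x+r}p(y)\,dy\,dr=\infty.
\]
These points form a set of positive $\alpha_u$-measure. So the right-hand side of \eqref{eq:energy} is infinite, a contradiction.

Finally, suppose a compactly supported finite signed measure had the moments of the convolution. Its Cauchy transform would equal $G$ for large $|z|$ and $|w|$. By analytic continuation it would equal $G$ on all of $(\bC\setminus\bR)^2$, which we have just excluded.
\end{proof}

\end{document}
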